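\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{clm}[equation]{Claim}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\C}{\mathbf C}
\newcommand{\V}{\mathcal V}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}

\begin{document}

\title[Commutator properties without a Taylor term]{Commutator properties of varieties\\ without a Taylor term}
\author{Claude}
\date{Autonomous unpublished manuscript}

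\begin{abstract}
Kearnes showed that ten properties of the commutator form two equivalence
classes for varieties with a Taylor term. We prove that these equivalences
hold for all locally finite varieties, and that for arbitrary varieties
the properties form exactly five classes. In particular, a right
distributive commutator need not be left distributive. We also find the
weakest Maltsev condition, idempotent or not, that implies each property.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\alpha,\beta,\delta$ be congruences of an algebra. An
\emph{$\alpha,\beta$-matrix} is an array
\begin{equation}\label{matrix}
\begin{bmatrix}p&q\\ r&s\end{bmatrix}=
\begin{bmatrix}t(\ba,\bu)&t(\ba,\bv)\\ t(\bb,\bu)&t(\bb,\bv)\end{bmatrix}
\end{equation}
where $t(\bx,\by)$ is a term, $\ba\mathrel\alpha\bb$ and
$\bu\mathrel\beta\bv$. The \emph{centralizer relation}
$\C(\alpha,\beta;\delta)$ holds if $p\mathrel\delta q$ implies
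$r\mathrel\delta s$ for all such matrices. The \emph{commutator}
$[\alpha,\beta]$ is the least $\delta$ for which it holds. We write $+$ for
the join of congruences.

A variety is said to have one of the following ten properties if the
property holds for all congruences of all of its members.

\begin{itemize}
\item[(S1)] $[x+y,z]=[x,z]+[y,z]$ (left distributivity).
\item[(S2)] $\C(x,y;z)\Longleftrightarrow\C(y,x;z)$ (symmetry).
\item[(S3)] $\C(x,y;z)\Longleftrightarrow[x,y]\le z$.
\item[(S4)] $\C(x,y;z)$ and $z\le z'$ imply $\C(x,y;z')$ (stability).
\item[(R1)] $[x,y+z]=[x,y]+[x,z]$ (right distributivity).
\item[(R2)] For all $x,z$, some $y$ is largest with $\C(x,y;z)$.
\item[(C)] $[x,y]=[y,x]$ (commutativity).
\item[(W)] $\C(x,y;z)$ and $z\le z'\le x\cap y$ imply $\C(x,y;z')$
(weak stability).
\item[(A1)] $[x,y]=[x,y']$ implies $[x,y]=[x,y+y']$
(right semidistributivity).
\item[(A2)] For all $x$, some $y$ is largest with $[x,y]=0$.
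\end{itemize}

Kearnes \cite[Theorems 4.29, 4.32, 4.33, 4.43, 4.44]{K} proved that, for
varieties with a Taylor term, each of the first six properties is equivalent
to congruence modularity, and each of the last four is equivalent to the
existence of a difference term. We refer to this as \emph{Kearnes's theorem}.

The variety of sets has all ten properties, so without a Taylor term they
cannot be matched with Maltsev conditions. One may still ask whether they
remain equivalent to one another. The closest earlier result is
\cite[Theorem~3.14]{K}: in any variety, (S1) implies (C), and (R1) implies
$[x,y]\le[y,x]$ for $y\le x$. Whether (R1) implies (S1) was asked by Lipparini
\cite[Problems~1.7]{L} and is left open in \cite[Section~5]{K}.

Our main results are the following. None of them assumes a Taylor term.

\begin{itemize}
\item In every variety, properties that share a letter are equivalent. Call the
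resulting properties (S), (R), (C), (W), (A). Then
\[
\begin{array}{ccccc}
\mathrm{(S)}&\Longrightarrow&\mathrm{(R)}&\Longrightarrow&\mathrm{(W)}\\
\Downarrow&&\Downarrow&&\\
\mathrm{(C)}&\Longrightarrow&\mathrm{(A)}&&
\end{array}
\]
and (S) is the conjunction of (R) and (C). See Lemma~\ref{easy} and
Theorems~\ref{R} and~\ref{S}.
\item The five properties are pairwise inequivalent. In fact (C) does not imply
(W), and (R) does not imply (C). See Theorems~\ref{ex1} and~\ref{ex2}.
\item In every locally finite variety the first six properties are equivalent,
and so are the last four. See Theorem~\ref{lf}.
\item An arbitrary Maltsev condition implies one of the first six properties
only if it implies congruence modularity, and one of the last four only if it
implies the existence of a difference term. See Theorem~\ref{maltsev}.
\end{itemize}

By Kearnes's theorem, semilattices satisfy (W) but not (R). Hence the diagram
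accounts for every valid implication between two of the five properties, with
one possible exception. We do not decide whether (W) implies (A) for varieties
that are not locally finite.

We use the following standard facts about the centralizer relation; see
\cite[Theorem~2.19]{KK}. It is monotone in its first two places. It passes to
subalgebras, and it is unaffected by factoring by a congruence below all three
arguments. Both $\C(\delta,\beta;\delta)$ and $\C(\beta,\delta;\delta)$ hold, so
$[\alpha,\beta]\le\alpha\cap\beta$. The set of $\alpha$ satisfying
$\C(\alpha,\beta;\delta)$ is closed under joins. A homomorphism that maps
$\alpha'$ into $\alpha$ and $\beta'$ into $\beta$ maps $[\alpha',\beta']$ into
$[\alpha,\beta]$. Finally,
\begin{equation}\label{disjoint}
\alpha\cap\beta\le\delta\le\alpha\quad\text{implies}\quad\C(\alpha,\beta;\delta).
\end{equation}
Factoring by $[\beta,\alpha]$ shows that a variety has (C) as soon as
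$[\beta,\alpha]=0$ implies $[\alpha,\beta]=0$ in all of its members.

\section{A commutative commutator need not be weakly stable}\label{examples}

The first of our two examples needs no preparation.

\begin{thm}\label{ex1}
Some variety satisfying {\rm(C)} contains an abelian algebra with a nonabelian
quotient. Hence {\rm(C)} does not imply {\rm(W)}.
\end{thm}

\begin{proof}
Let $P$ be the ring of polynomials over $\mathbb F_2$ in noncommuting variables
$\mu_n,\mu'_n$, $n\ge1$. Let $P_n$ be the subspace spanned by $1$ and the
monomials whose leftmost letter has subscript at most $n$. Thus $P_0=\{0,1\}$
and $P=\bigcup P_n$. For $n\ge 1$ the map
\[
m_n(x,y,z)=x+\mu_n(x+y)+\mu'_n(x+z)
\]
is a linear bijection $P_{n-1}\times P\times P\to P_n$ satisfying
$m_n(x,x,x)=x$. Measure a polynomial by the sum of the lengths of its monomials.
If $m_n(x,y,z)\notin P_{n-1}$, then $x,y,z$ are all smaller than $m_n(x,y,z)$.
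By recursion, there is a function $\chi\colon P\to\{0,1\}$ that fixes $0$ and $1$
and satisfies
\[
\chi(m_n(x,y,z))=\mathrm{majority}(\chi(x),\chi(y),\chi(z))
\]
for all $n\ge 1$, $x\in P_{n-1}$ and $y,z\in P$.

Let $\m P$ be the algebra on $P$ whose basic operations are all the
$\mathbb F_2$-linear maps $P^k\to P$ that preserve $\ker\chi$ and have range
inside some $P_n$. Every term operation is a projection or a basic operation.
Let $\V$ be the variety generated by $\m P$. Linearity gives $\C(1,1;0)$ in
$\m P$. The operation $m_1(0,x,y)$ induces a semilattice operation on the
two-element algebra $\m P/\ker\chi$, so $\C(1,1;\ker\chi)$ fails.

To prove (C), assume that $[\beta,\alpha]=0$ in some member of $\V$, and take an
$\alpha,\beta$-matrix \eqref{matrix} with $p=q$. We must show that $r=s$. This
is clear if $t$ is a projection. Otherwise the range of $t^{\m P}$ lies in some
$P_{n-1}$. Choose a linear retraction $e\colon P\to P_{n-1}$ and define, for
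$i=1,2,3$,
\[
g(z,\bx,\by,\by')=m_n(t(\bx,\by),t(\bx,\by'),z),\qquad
h_i(z,\bx,\bx',\by)=m_n(d_1,d_2,d_3),
\]
where $d_i=t(\bx',\by)+e(z)+t(\bx,\by)$ and $d_j=t(\bx',\by)$ for $j\ne i$.
These maps are linear and have range in $P_n$. The map $g$ preserves $\ker\chi$,
and so does $h_i$, because $\chi(h_i(z,\bx,\bx',\by))=\chi(t(\bx',\by))$. Hence
they are basic operations.

Read $p,q,r,s$ as terms in $\ba,\bb,\bu,\bv$. Their sum is $0$ in $\m P$, so the
following identities hold in $\m P$, and hence in $\V$:
\begin{align*}
h_i(p,\ba,\bb,\bu)&=r, & g(r,\bb,\bu,\bu)&=r,\\
h_2(q,\ba,\bb,\bu)&=g(r,\bb,\bu,\bv), & h_3(q,\ba,\bb,\bu)&=g(s,\bb,\bu,\bu),\\
h_1(p,\ba,\bb,\bv)&=g(s,\bb,\bu,\bv), & h_1(q,\ba,\bb,\bv)&=s.
\end{align*}
For our matrix with $p=q$ they yield
\[
\begin{bmatrix}g(r,\bb,\bu,\bu)&g(s,\bb,\bu,\bu)\\
g(r,\bb,\bu,\bv)&g(s,\bb,\bu,\bv)\end{bmatrix}=
\begin{bmatrix}r&r\\ r&s\end{bmatrix}.
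\]
Since $r\mathrel\alpha p=q\mathrel\alpha s$, this is a $\beta,\alpha$-matrix.
Therefore $r=s$.
\end{proof}

\section{Lemmas that hold in every variety}\label{facts}

We begin with some easy implications. Most of them occur in the proof of
\cite[Theorem~4.33]{K}.

\begin{lm}\label{easy}
Properties {\rm(A1)} and {\rm(A2)} are equivalent. They follow from {\rm(C)} and
from {\rm(R1)}.
\end{lm}

\begin{proof}
The set of $y$ with $\C(x,y;z)$ is closed under directed unions, because a matrix
involves finitely many elements. So it has a largest member exactly when it is
closed under binary joins. This gives (A1)$\Rightarrow$(A2) and, after factoring
by $[x,y]$, the converse. Under (C), the join of all $y$ with $[y,x]=0$ witnesses
(A2). That (R1) implies (A1) is immediate.
\end{proof}

Our method is to study one term at a time in a free algebra. Fix a variety $\V$
and a term $t(\bx,\by)$. Let $\m F$ be the free $\V$-algebra on disjoint tuples
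$\ba,\bb,\bu,\bv$. Let $\m G\ge\m F$ be free on these together with a tuple $\bw$
of the same length as $\bu$. Define $p,q,r,s\in F$ by \eqref{matrix}, and call
this the \emph{generic matrix} of $t$. In $\m F$ put
\[
\ha=\Cg(\ba,\bb),\qquad\hb=\Cg(\bu,\bv),\qquad\pi=\Cg(p,q),\qquad K=r/\hb.
\]
In $\m G$ put $\pi'=\Cg(p,q)$ and
\[
\gamma=\Cg(\ba,\bb)+\pi',\qquad\nu_1=\Cg(\bu,\bw)+\pi',\qquad
\nu_2=\Cg(\bw,\bv)+\pi'.
\]
Note that $\pi\le\hb$ and $\nu_1+\nu_2=\Cg(\bu,\bw)+\Cg(\bw,\bv)$, and that the
generic matrix is a $\gamma,(\nu_1+\nu_2)$-matrix of $\m G$. Every
$\alpha,\beta$-matrix in a member of $\V$ is the image of some generic matrix under
a homomorphism that maps $\ha$ into $\alpha$ and $\hb$ into $\beta$.

For $z\in G$, let $z[\bu]$ and $z[\bv]$ be the elements of $F$ obtained by
substituting $\bu$ and $\bv$ for $\bw$. Then
\begin{equation}\label{special}
z\mathrel{\nu_1}z'\ \Longrightarrow\ z[\bu]\mathrel\pi z'[\bu],\qquad
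z\mathrel{\nu_2}z'\ \Longrightarrow\ z[\bv]\mathrel\pi z'[\bv].
\end{equation}
Let $\psi$ be the endomorphism of $\m G$ that substitutes $\bb$ for $\ba$. It maps
$F$ into $F$, collapses $\ha$, and sends $(p,q)$ to $(r,s)$.

\begin{lm}\label{K}
If $z\in K$, then $(z,\psi(z))\in[\hb,\ha]$. Hence any two $\ha$-related elements
of $K$ are $[\hb,\ha]$-related.
\end{lm}

\begin{proof}
An element $z=z(\ba,\bb,\bu,\bv)$ of $K$ satisfies the identity
$z(\ba,\bb,\bu,\bu)=t(\bb,\bu)$. So the $\hb,\ha$-matrix
\[
\begin{bmatrix}z(\ba,\bb,\bu,\bu)&z(\bb,\bb,\bu,\bu)\\
z(\ba,\bb,\bu,\bv)&z(\bb,\bb,\bu,\bv)\end{bmatrix}
\]
has top row $(r,r)$ and bottom row $(z,\psi(z))$.
\end{proof}

\begin{lm}\label{move}
Let $\alpha,\beta\in\Con(\m B)$. Let $\varphi,\varphi'\colon\m G\to\m B$ be
homomorphisms that agree on $F$, map $\ha+\pi$ into $\alpha$, and satisfy
$\varphi(\bw)\mathrel\beta\varphi'(\bw)$. Then
$(\varphi(z),\varphi'(z))\in[\alpha,\beta]$ for all $z\in r/\gamma$.
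\end{lm}

\begin{proof}
The elements $r$ and $z$ are joined by a chain of links
$\{g(e,\bw),g(e',\bw)\}$, where $(e,e')\in\ha+\pi$ and $g$ is a term with parameters
from $F$. The images of a link under $\varphi$ and $\varphi'$ are the two columns of
an $\alpha,\beta$-matrix. So the conclusion passes from one end of a link to the
other. It holds at $r$, where $\varphi$ and $\varphi'$ agree.
\end{proof}

For congruences $\rho\le\beta$ of $\m B$, let $\m B(\beta)$ be the subalgebra of
$\m B^2$ with universe $\beta$. Let $\Delta_{\beta,\rho}$ be its congruence generated
by the pairs $((x,x),(y,y))$ with $x\mathrel\rho y$. Call $(\beta,\rho)$
\emph{rigid} if $\Delta_{\beta,\rho}$-related pairs that agree in one coordinate are
equal. By symmetry it is enough to check the first coordinate. Rigidity is condition
(b) of \cite[Theorem~4.30]{K}. It implies $[\rho,\beta]=0$: if a $\rho,\beta$-matrix
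has rows $(x,x)$ and $(y,y')$, then both $(y,y')$ and $(y,y)$ are
$\Delta_{\beta,\rho}$-related to $(x,x)$.

The next lemma lets us treat (W) and (A) together. The use of a largest congruence
with prescribed behavior on one class is borrowed from the proof of
\cite[Theorem~4.5]{K}. Here it replaces the herringbone construction of
\cite[Theorem~4.33]{K}.

\begin{lm}\label{key}
Assume that $\V$ satisfies {\rm(W)} or {\rm(A)}. Let $\m B\in\V$, and let
$\varphi\colon\m F\to\m B$ be a homomorphism mapping $\hb$ into a congruence $\beta$.
Put $\rho=\Cg(\varphi(r),\varphi(s))$. Suppose that
\begin{enumerate}
\item $\varphi(p)=\varphi(q)$,
\item $\varphi$ and $\varphi\psi$ agree on $K$, and
\item $(\beta,\rho)$ is rigid.
\end{enumerate}
Then $\varphi(r)=\varphi(s)$.
\end{lm}

\begin{proof}
Assume (W), and put $\kappa=[\ha+\pi,\hb]$. Since
$\kappa\le\kappa+\pi\le(\ha+\pi)\cap\hb$, we have $\C(\ha+\pi,\hb;\kappa+\pi)$. Hence
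$r$ and $s$ are joined by a chain of $\kappa$-steps and $\pi$-steps, and this chain lies
in $K$. By (1), $\varphi$ collapses the $\pi$-steps. The homomorphism $\varphi\psi$ maps
$\ha+\pi$ into $\rho$ and $\hb$ into $\beta$, so it maps $\kappa$ into $[\rho,\beta]=0$.
By (2), $\varphi$ collapses the $\kappa$-steps too.

Now assume (A). Put $\nu=\nu_1+\nu_2$ and $K'=r/\nu$, and define
\[
\Phi\colon\m G\to\m B(\beta),\qquad \Phi(z)=(\varphi(z[\bu]),\varphi(z[\bv])).
\]
If $z\in K'$, then $z[\bu],z[\bv]\in K$. So $\Phi$ and $\Phi\psi$ agree on $K'$. Moreover,
$\Phi\psi$ maps the generating pairs of $\gamma$ into $\Delta_{\beta,\rho}$. Therefore
$\Phi$ maps $\gamma|_{K'}$ into $\Delta_{\beta,\rho}$.

Consider the congruences below $\gamma\cap\nu$ whose restriction to $K'$ lies in
$\ker\Phi$. They are closed under joins, since $K'$ is a $\nu$-class, and $\pi'$ is one of
them. Let $\delta$ be the largest. Suppose that $z,z'\in K'$ are related by
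$\gamma\cap(\nu_i+\delta)$. A chain of $\nu_i$-steps and $\delta$-steps from $z$ to $z'$
stays in $K'$. By \eqref{special} and (1), the $i$-th coordinate of $\Phi$ is constant along
it. As $\Phi(z)$ and $\Phi(z')$ are also $\Delta_{\beta,\rho}$-related, rigidity gives
$\Phi(z)=\Phi(z')$. By the maximality of $\delta$,
\[
\gamma\cap(\nu_1+\delta)=\delta=\gamma\cap(\nu_2+\delta).
\]
Applying (A1) in $\m G/\delta$ yields $\C(\gamma,\nu;\delta)$. Since $p\mathrel\delta q$, we
get $r\mathrel\delta s$, and so $\Phi(r)=\Phi(s)$.
\end{proof}

\section{Main results}\label{main}

We keep the notation of Section~\ref{facts}. The first two theorems characterize (R) and (S)
by conditions on generic matrices.

\begin{thm}\label{R}
The following are equivalent for any variety $\V$.
\begin{enumerate}
\item $\V$ satisfies {\rm(R1)}.
\item $\V$ satisfies {\rm(R2)}.
\item For every term $t$, the pair $(r,s)$ lies in the congruence $\varepsilon$ of $\m F$
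generated by $\pi$ and the pairs $(z[\bu],z[\bv])$ with $z\in r/\gamma$.
\end{enumerate}
These conditions imply {\rm(W)} and {\rm(A)}.
\end{thm}

\begin{proof}
Put $\delta=(\gamma\cap\nu_1)+(\gamma\cap\nu_2)$ in $\m G$. We first show that each of (1) and
(2) gives $r\mathrel\delta s$. In $\m G/\pi'$ the pair $(r,s)$ lies in the commutator of $\gamma$
and $\nu_1+\nu_2$. Under (1), that commutator is below $\delta/\pi'$. For (2), note that
$\C(\gamma,\nu_i;\delta)$ holds for $i=1,2$ by \eqref{disjoint}. Hence
$\C(\gamma,\nu_1+\nu_2;\delta)$ holds, and we apply this to the generic matrix.

In either case there is a chain $r=z_0,\dots,z_n=s$ inside $r/\gamma$ whose steps lie in $\nu_1$ or
$\nu_2$. By \eqref{special}, all the elements $z_j[\bu]$ and $z_j[\bv]$ are $\varepsilon$-related.
This proves (3).

Now assume (3). We show that every $\m B\in\V$ satisfies
\begin{equation}\label{dagger}
[\alpha,\beta_1]+[\alpha,\beta_2]\le\delta\le\alpha\quad\Longrightarrow\quad
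\C(\alpha,\beta_1+\beta_2;\delta).
\end{equation}
Let $\varphi\colon\m F\to\m B$ describe an $\alpha,(\beta_1+\beta_2)$-matrix whose top row lies in
$\delta$. Then $\varphi$ maps $\pi$ into $\delta$ and $\ha+\pi$ into $\alpha$. Choose tuples
$\varphi(\bu)=\m c_0,\dots,\m c_k=\varphi(\bv)$ with consecutive ones related by $\beta_1$ or by
$\beta_2$. Extend $\varphi$ to $\m G$ by $\bw\mapsto\m c_j$, and apply Lemma~\ref{move} to consecutive
extensions. We find that $\varphi(z[\bu])\mathrel\delta\varphi(z[\bv])$ for all $z\in r/\gamma$. So
$\varphi$ maps $\varepsilon$ into $\delta$, which proves \eqref{dagger}.

Taking $\delta=[\alpha,\beta_1]+[\alpha,\beta_2]$ in \eqref{dagger} gives (R1), and hence (A). Taking
$\beta_1=\beta_2$ gives (W). Finally, suppose that $\C(\alpha,\beta_i;\delta)$ holds for $i=1,2$, with
$\delta$ arbitrary. Then $\C(\alpha+\delta,\beta_i;\delta)$ holds, so \eqref{dagger} applies to
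$\alpha+\delta$ and gives $\C(\alpha,\beta_1+\beta_2;\delta)$. As in Lemma~\ref{easy}, this closure under
binary joins implies (R2).
\end{proof}

\begin{thm}\label{S}
The following are equivalent for any variety $\V$.
\begin{enumerate}
\item $\V$ satisfies one of {\rm(S1)--(S4)}.
\item $\V$ satisfies all of {\rm(S1)--(S4)}.
\item $\V$ satisfies {\rm(R)} and {\rm(C)}.
\item For every term $t$, $(r,s)\in\pi+(\ha\cap\hb)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\delta=\pi+(\ha\cap\hb)$. By \eqref{disjoint}, $\C(\hb,\ha;\delta)$ holds. If (S2) holds, then so does
$\C(\ha,\hb;\delta)$, and (4) follows. If (3) holds, then (R2) and $\C(\hb,\delta;\delta)$ give
$\C(\hb,\ha+\delta;\delta)$. Commutativity in $\m F/\delta$ turns this into $\C(\ha+\delta,\hb;\delta)$, and
again (4) follows.

Assume (4). A chain from $r$ to $s$ with steps in $\pi$ and $\ha\cap\hb$ lies in $K$. So
$(r,s)\in\pi+[\hb,\ha]$ by Lemma~\ref{K}. Passing to homomorphic images of generic matrices, we see that
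\[
[y,x]\le z\quad\Longrightarrow\quad\C(x,y;z)
\]
throughout $\V$. The case $z=[y,x]$ gives (C), and then the implication gives (S3). Together, (C) and (S3)
give (S2).

Properties (S3) and (S4) are equivalent by the definition of the commutator. They imply (S1): for
$d=[x,z]+[y,z]$ they give $\C(x,z;d)$ and $\C(y,z;d)$, hence $\C(x+y,z;d)$. Finally, (S1) implies (C) by
\cite[Theorem~3.14(1)]{K}, and therefore it implies (3). Thus each of (S1)--(S4) implies (4), and (4)
implies all of them as well as (3).
\end{proof}

Next we show that (C) cannot be deleted from Item (3) of Theorem~\ref{S}.

\begin{thm}\label{ex2}
Some variety satisfies {\rm(R)} but not {\rm(C)}. In particular, its commutator is right distributive and is
not left distributive.
\end{thm}

\begin{proof}
The variety will be generated by an algebra on $\{0,1\}\times X$, in which the first coordinates of the
arguments select an injection to be applied in the second coordinate. Injectivity makes the commutator
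asymmetric. Most of the work is to supply enough injections to verify Theorem~\ref{R}(3).

Let $\Omega$ be a disjoint union of sets $E,\Omega_0,\Omega_1,\dots$. Give each element a \emph{degree} in
$\{0,1,2,\dots\}$, so that each of these sets has countably infinitely many elements of every degree. Let $X$
be the set of finite subsets of $\Omega$.

A \emph{bundle of level $n$} is a finite nonempty set $T$ of injections $X\to X$, equipped with a
degree-preserving injection $L\colon\Omega\to\Omega_0\cup\dots\cup\Omega_n$ and a finite set
$D\subseteq\Omega$ of elements of degree at most $n$, such that
\begin{equation}\label{bundle}
f(x)-D=L[x]-D\quad\text{and}\quad|f(x)\cap E|=1\qquad(f\in T,\ x\in X).
\end{equation}
The element of $f(x)\cap E$ is the \emph{tag} of $f(x)$. It lies in $D$, so its degree is at most $n$. Call two
injections $f,g$ \emph{separated} if $f(x)=g(y)$ implies $x=y$. We make bundles in three ways.

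(i) Choose a degree-preserving injection $L_0\colon\Omega\to\Omega_0$ and distinct $e_0,e_1\in E$ of degree $0$.
The maps $\sigma_i(x)=L_0[x]\cup\{e_i\}$, $i=0,1$, are separated and form a bundle $T_0$ of level $0$.

(ii) If $(T,L,D)$ and $(T',L',D')$ are bundles, then so is $TT'=\{ff'\mid f\in T,\ f'\in T'\}$, equipped with $LL'$
and $D\cup L[D']$. Its level is the larger of the two levels.

(iii) From a bundle $(T,L,D)$ of level $n$ we make a bundle $T^+$ of level $n+1$. Let $L^+$ fix $L[\Omega]$ pointwise
and map the rest of $\Omega$ injectively into $\Omega_{n+1}$, preserving degrees. For each $f\in T$ and each nonempty
set $H\subseteq T$ of pairwise separated maps, choose $e(T,f,H)\in E$ of degree $n+1$. The members of $T^+$ are the
maps
\[
k^H_{f,g}(x)=\begin{cases}g(f^{-1}(x))&\text{if }x\in f(X),\\
L^+[x]\cup\{e(T,f,H)\}&\text{otherwise,}\end{cases}\qquad(g\in H).
\]
They are injective, since the two cases produce different tags. If $x=f(y)$, then both $g(y)$ and $L^+[x]$ agree with
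$L[y]$ outside $D\cup L^+[D]$. So \eqref{bundle} holds for $T^+$ with $L^+$ and with the set consisting of
$D\cup L^+[D]$ and the chosen tags.

Let $\mathcal B$ consist of the bundles built by (i)--(iii), regarded as formal expressions. It is countable, so we may
take all the tags $e(T,f,H)$ to be distinct. Call the maps introduced in (i) and (iii) \emph{generators}. Each member of a
bundle of level $n$ is a product of generators of level at most $n$. A \emph{new value} of a generator is any value of
$\sigma_i$, or a value given by the second case in (iii).

Write $k_{f,g}$ for $k^{\{g\}}_{f,g}$, so that $k_{f,g}f=g$. If $f,d\in T$ are separated and $H=\{f,d\}$, then
$h=k^H_{f,f}$ and $h'=k^H_{f,d}$ satisfy
\begin{equation}\label{hh}
hf=f,\qquad h'f=d,\qquad hd=h'd.
\end{equation}
For the last equation, note that $h$ and $h'$ agree off $f(X)$, and that $d(x)\in f(X)$ forces $d(x)=f(x)$.

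\begin{clm}\label{selector}
One can choose an element $c(Q)$ from each finite nonempty $Q\subseteq X$ so that $c(kQ)=k(c(Q))$ for every generator $k$.
\end{clm}

\cproof
Say that $k$ \emph{reduces} $Q$ if $Q\subseteq k(X)$ and $Q$ contains a new value of $k$. In that case the tag of the new
values of $k$ is the only tag of largest degree occurring in $Q$. So two generators that reduce $Q$ are either the same
$\sigma_i$, or have the form $k^H_{f,g}$ and $k^H_{f,g'}$ for the same $T,f,H$. Their inverses agree on $Q$. This is clear on
new values. Any other element of $Q$ has the form $g(y)=g'(y')$, where $y=y'$ by separation, and both inverses send it to
$f(y)$.

Let $w_j(Q)$ be the sum, over $x\in Q$, of the number of elements of $x$ of degree $j$. Suppose that $k$ has level $n$ and
reduces $Q$. Applying $k^{-1}$ to a new value deletes one element of degree $n$ and preserves the other degrees. Applying it to
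any other value replaces some $g(y)$ by $f(y)$, which by \eqref{bundle} affects only degrees below $n$. Hence
$w_n(k^{-1}Q)<w_n(Q)$, and $w_j(k^{-1}Q)=w_j(Q)$ for $j>n$. Finitely supported sequences of natural numbers are well ordered by
comparison at the last place where they differ. We may therefore define $c(Q)=k(c(k^{-1}Q))$ when some $k$ reduces $Q$, and
choose $c(Q)$ arbitrarily otherwise.

We verify the claim by induction on the level of $k$. If $k$ reduces $kQ$, it holds by definition. Otherwise $k=k^H_{f,g}$ and
$Q=fQ'$ for some $Q'$. As $f$ and $g$ are products of generators of lower level,
$c(kQ)=c(gQ')=g(c(Q'))=kf(c(Q'))=k(c(Q))$.
\cqed

\begin{clm}\label{interpolate}
Let $(T,L,D)\in\mathcal B$. Put $N=2^{|D|}$, $T_1=T$ and $T_{j+1}=T_j^+T_j$. For all $f,g\in T$ there are $d_j\in T_j$ and
$k_j\in T_j^+$ such that
\[
d_1=f,\qquad k_jf=d_j,\qquad k_jg=d_{j+1}\qquad(1\le j\le N),
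\]
and $d=d_{N+1}$ is separated from both $f$ and $g$. If $f=g$, then $d=f$.
\end{clm}

\cproof
We have $T_j\subseteq T_{j+1}$, because $k_{f',f'}f'=f'$ for $f'\in T_j$. So we can define $d_1=f$, $k_j=k_{f,d_j}\in T_j^+$ and
$d_{j+1}=k_jg$. If $f=g$, then every $d_j$ equals $f$.

If $g(x)=f(x')$, then $d_{j+1}(x)=d_j(x')$. If $g(x)\notin f(X)$, then $d_{j+1}(x)$ is a new value of $k_j$. Given $x_0$, define
$x_1,x_2,\dots$ by $g(x_i)=f(x_{i+1})$ for as long as possible. If $x_N$ is undefined, then $d(x_0)$ is a new value of some $k_j$.
The degree of its tag exceeds the level of $T$, so $d(x_0)\notin f(X)\cup g(X)$.

Suppose that $x_N$ is defined. By \eqref{bundle}, the sets $x_0,\dots,x_N$ agree outside $L^{-1}[D]$, so two of them coincide. Hence
$x_0$ lies on a finite cycle $Q$ of the partial injection $f^{-1}g$. From $fQ=gQ$ and Claim~\ref{selector} we get $f(c(Q))=g(c(Q))$.
Thus the cycle has length one, and $d(x_0)=f(x_0)=g(x_0)$. The two cases together show that $d$ is separated from $f$ and from $g$.
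\cqed

Put $Y=\{0,1\}$ and $\mathcal B'=\mathcal B\cup\{\{\id\}\}$. Let $\m A$ be the algebra on $Y\times X$ with all the operations
\[
((y_1,x_1),\dots,(y_n,x_n))\longmapsto\bigl(y_j,\ \kappa(y_1,\dots,y_n)(x_l)\bigr),
\]
where $1\le j,l\le n$ and $\kappa$ is any function from $Y^n$ into a single member of $\mathcal B'$. By (ii) these operations form a
clone. Let $\V$ be the variety generated by $\m A$, and let $\theta$ be the kernel of the projection $A\to Y$.

\begin{clm}
In $\m A$ we have $[1,\theta]=0<[\theta,1]$.
\end{clm}

\cproof
Take a $1,\theta$-matrix \eqref{matrix}. Along each row the first coordinates of the arguments do not change. If the variable with
index $l$ belongs to $\bx$, both rows are constant. If it belongs to $\by$, then by injectivity each row is constant exactly when the
corresponding entries of $\bu$ and $\bv$ are equal. Hence $[1,\theta]=0$.

Let $h,h'$ be as in \eqref{hh} for $f=\sigma_0$ and $d=\sigma_1$. Put $\kappa(0)=h$, $\kappa(1)=h'$ and
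$t((y,x),(y',x'))=(y,\kappa(y')(x))$. Take $a=(0,\sigma_1(\emptyset))$, $b=(0,\sigma_0(\emptyset))$, $u=(0,\emptyset)$ and
$v=(1,\emptyset)$. Then $a\mathrel\theta b$ and $t(a,u)=t(a,v)$, while $t(b,u)\ne t(b,v)$.
\cqed

It remains to verify Theorem~\ref{R}(3). Fix a term $t$. An element of $\m G$ is a term operation of $\m A$, so it is a pair $(y,\xi)$
consisting of a $Y$-valued part and an $X$-valued part. The two parts can be chosen independently. Write $r=(y_r,\xi_r)$, and similarly for
$p,q,s$. Either $y_r=y_s$ or $(y_r,y_s)=(y_p,y_q)$, so $s$ is $\pi$-related to $(y_r,\xi_s)$. From now on we abbreviate $(y_r,\xi)$ by $\xi$.
Our goal is $\xi_r\mathrel\varepsilon\xi_s$, and we know that $\xi_r\mathrel\gamma\xi_s$.

A \emph{point} is an assignment of elements of $Y$ to the free generators of $\m G$. A \emph{family} is a function from the set of points into a
single member of $\mathcal B'$. Each family $\kappa$ gives a polynomial $(y,\xi)\mapsto(y_r,\kappa\xi)$ of $\m G$. If $\kappa$ does not depend on
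$\bw$, it also gives a polynomial of $\m F$. Constructions on maps are applied to families point by point.

We first find $\xi\in F$ and families $f,g$, independent of $\bw$ and with values in a common $T\in\mathcal B'$, such that
\begin{equation}\label{twins}
\xi_r=f\xi,\qquad\xi_s\mathrel\pi g\xi,\qquad f=g\text{ at every point where }\bu=\bv.
\end{equation}
The $X$-valued part of $t(\bx,\by)$ is obtained by applying some $\kappa(\bx,\by)$ to the $X$-valued part of one variable. If that variable belongs to
$\bx$, take $f=\kappa(\bb,\bu)$ and $g=\kappa(\bb,\bv)$. If it belongs to $\by$, there are $\xi,\xi'$ with
\[
\xi_p=\kappa(\ba,\bu)\xi,\quad\xi_r=\kappa(\bb,\bu)\xi,\quad\xi_q=\kappa(\ba,\bv)\xi',\quad\xi_s=\kappa(\bb,\bv)\xi'.
\]
Let $k(\by)=k_{\kappa(\ba,\by),\kappa(\bb,\by)}$, or $k(\by)=\id$ if $\kappa=\id$. Then $\xi_s=k(\bv)\xi_q\mathrel\pi k(\bv)\xi_p$. So
$f=k(\bu)\kappa(\ba,\bu)$ and $g=k(\bv)\kappa(\ba,\bu)$ satisfy \eqref{twins}.

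We must show that $f\xi\mathrel\varepsilon g\xi$. This is trivial if $T=\{\id\}$. Otherwise apply Claim~\ref{interpolate} at each point, to obtain families
$d_j$, $k_j$ and $d$ independent of $\bw$. Since $f\xi\mathrel\gamma g\xi$, we have $d_j\xi=k_jf\xi\mathrel\gamma k_jg\xi=d_{j+1}\xi$. Hence $f\xi$, $g\xi$ and
$d\xi$ all lie in $r/\gamma$.

At each point $f$ and $d$ are separated members of $T_{N+1}$, so there are families $h,h'$ with values in $T_{N+1}^+$ that satisfy \eqref{hh}. Let $h^*$ be the
family that equals $h'$ at the points where $\bw=\bv$ and equals $h$ elsewhere. Put $z=h^*f\xi$. Then
\[
z\mathrel\gamma h^*d\xi=hd\xi\mathrel\gamma hf\xi=f\xi,
\]
so $z\in r/\gamma$. Clearly $z[\bv]=d\xi$. Also $z[\bu]=f\xi$, because $d=f$ at the points where $\bu=\bv$. Therefore $f\xi\mathrel\varepsilon d\xi$. The same
argument with $g$ in place of $f$ gives $g\xi\mathrel\varepsilon d\xi$. This proves (R).
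\end{proof}

We now show that neither of our examples has a locally finite analogue. The proof uses tame congruence theory, together with twin polynomials, which were applied
to asymmetry of the commutator in \cite{Korder}.

\begin{lm}\label{finite}
Assume that $\V$ satisfies {\rm(W)} or {\rm(A)}. Let $\m A\in\V$ be finite, with congruences $\delta\prec\theta\le\beta$ such that $[\beta,\theta]=0$. Then
$(\beta/\delta,\theta/\delta)$ is rigid in $\m A/\delta$.
\end{lm}

\begin{proof}
Fix a $\langle\delta,\theta\rangle$-minimal set $U$. A \emph{trace} is a $\theta|_U$-class that is not a $\delta|_U$-class. We use the following facts from
\cite[Chapters 2, 4, 5, 7]{HM}. Since $\theta$ is abelian, $\langle\delta,\theta\rangle$ has type $\mathbf1$ or $\mathbf2$, and $\C(\theta,\theta;\delta)$ holds.
Moreover:
\begin{itemize}
\item[(T1)] Each pair in $\theta-\delta$ is mapped into $\theta-\delta$ by some unary polynomial with range $U$.
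\item[(T2)] A unary polynomial that maps $U$ into $U$ either permutes $U$ or \emph{collapses}, that is, maps $\theta|_U$ into $\delta$.
\item[(T3)] In type $\mathbf1$, if $N$ is a trace, then a polynomial that maps $N\times N$ into $U$ depends there, modulo $\delta$, on at most one variable.
\item[(T4)] In type $\mathbf2$, some polynomial $m$ satisfies $m(x,x,y)=y=m(y,x,x)$ whenever $x$ and $y$ lie in a trace.
\end{itemize}

Let $\tau\in\{\theta,\beta\}$. Polynomials $g(\bx,\m c)$ and $g(\bx,\m d)$ with $\m c\mathrel\tau\m d$ are called \emph{$\tau$-twins}. Let $\Gamma_\tau$ be the set of unary
polynomials that map $U$ into $U$ and have a $\tau$-twin equal to the identity on $U$. It is closed under composition. If a polynomial $f$ permutes $U$, write $f^{-1}$ for
a power of $f$ that inverts it on $U$. If $f'$ is a $\tau$-twin of $f$ mapping $U$ into $U$, then $f^{-1}f'$ and $f'f^{-1}$ lie in $\Gamma_\tau$. Consider two conditions.
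\begin{itemize}
\item[(a$_\tau$)] Every member of $\Gamma_\tau$ permutes $U$.
\item[(b$_\tau$)] If a member of $\Gamma_\tau$ fixes one point of a trace modulo $\delta$, then it fixes every point of that trace modulo $\delta$.
\end{itemize}
By the next claim, it suffices to prove (a$_\beta$) and (b$_\beta$).

\begin{clm}\label{cl1}
If {\rm(a$_\tau$)} and {\rm(b$_\tau$)} hold, then $(\tau/\delta,\theta/\delta)$ is rigid.
\end{clm}

\cproof
Work modulo $\delta$, where $\theta$ is generated by a pair $(c,d)$ from a trace. Suppose that $(x,y)$ and $(x,y')$ are $\Delta_{\tau,\theta}$-related and $y\ne y'$. Then
$y\mathrel\theta y'$. After applying (T1), we may assume that these pairs are joined by a chain of nontrivial links
\[
\{(g(c),g'(c)),\ (g(d),g'(d))\},
\]
where $g,g'$ are $\tau$-twins with range in $U$. One of $g,g'$ permutes $U$ by (T2), so both do by (a$_\tau$). The permutation $g'g^{-1}\in\Gamma_\tau$ maps the first coordinate of
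each end of the link to the second coordinate. All first coordinates in the chain lie in one trace. The permutations attached to consecutive links agree at a point of this trace,
so by (b$_\tau$) they agree on all of it. Hence one permutation sends $x$ to both $y$ and $y'$, a contradiction.
\cqed

\begin{clm}\label{cl2}
Let $\sigma\in\Gamma_\beta$, and let $c$ lie in a trace $N$. If $\sigma(c)\mathrel\theta c$, then $\sigma$ permutes $U$. Conditions {\rm(a$_\theta$)} and {\rm(b$_\theta$)} hold. In type
$\mathbf2$, condition {\rm(b$_\beta$)} holds.
\end{clm}

\cproof
If $\sigma(c)\mathrel\theta c$, then $\sigma$ maps $N$ into $N$. It is injective on $N$, because $[\beta,\theta]=0$ and it has a twin that is injective on $N$. So it permutes $N$ and does not
collapse. This proves the first assertion, and (a$_\theta$) is a special case. Condition (b$_\theta$) is an instance of $\C(\theta,\theta;\delta)$.

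In type $\mathbf2$, suppose that $\sigma(c)\mathrel\delta c$. The polynomial $m(\sigma(x),x,c)$ has a $\beta$-twin that equals $m(x,x,c)=c$ on $N$. So it is constant on $N$, and for $x\in N$ we
have $m(\sigma(x),x,c)=\sigma(c)\mathrel\delta c=m(x,x,c)$. By $\C(\theta,\theta;\delta)$ we may replace the last argument $c$ by $x$ on both sides. This gives $\sigma(x)\mathrel\delta x$.
\cqed

\begin{clm}\label{cl3}
Condition {\rm(a$_\beta$)} holds.
\end{clm}

\cproof
Suppose that some $\sigma\in\Gamma_\beta$ collapses. There are a term $t(\bx,y)$ and tuples $\ba^\circ\mathrel\beta\bb^\circ$ such that $t(\ba^\circ,y)=\sigma(y)$ and $t(\bb^\circ,y)=y$ on $U$. Choose
$c,d$ in a trace $N$ with $(c,d)\notin\delta$. Let $\varphi\colon\m F\to\m A/\delta$ send $\ba,\bb,u,v$ to the classes of $\ba^\circ,\bb^\circ,c,d$. Then $\varphi(p)=\varphi(q)$, and
$(\varphi(r),\varphi(s))$ generates $\theta/\delta$. By Claims~\ref{cl1} and~\ref{cl2}, $(\theta/\delta,\theta/\delta)$ is rigid. So hypothesis (2) of Lemma~\ref{key} must fail at some $z\in K$.

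The polynomials $z_1(x,y)=z(\ba^\circ,\bb^\circ,x,y)$ and $z_2(x,y)=z(\bb^\circ,\bb^\circ,x,y)$ are $\beta$-twins. They satisfy
\[
z_1(x,x)=z_2(x,x)\ \text{ for all }x,\qquad(z_1(c,d),z_2(c,d))\in\theta-\delta.
\]
By (T1) we may assume that their ranges lie in $U$. The unary twins $z_1(c,y)$ and $z_2(c,y)$ agree at $c$ and differ modulo $\delta$ at $d$, so they do not both collapse. By Claim~\ref{cl2}, both
permute $U$ and the type is $\mathbf1$. By (T3), neither $z_i$ depends modulo $\delta$ on its first variable on $N\times N$. Hence
$z_1(c,d)\mathrel\delta z_1(d,d)=z_2(d,d)\mathrel\delta z_2(c,d)$, a contradiction.
\cqed

\begin{clm}\label{cl4}
Condition {\rm(b$_\beta$)} holds.
\end{clm}

\cproof
By Claim~\ref{cl2} we may assume that the type is $\mathbf1$. Let $\sigma\in\Gamma_\beta$ fix, modulo $\delta$, a point $c$ of a trace $N$. Then $\sigma$ permutes $N$. There are a term $t(x,\by)$ and tuples
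$\bu^\circ\mathrel\beta\bv^\circ$ such that $t(x,\bu^\circ)=x$ and $t(x,\bv^\circ)=\sigma(x)$ on $U$.

Let $\m B\le(\m A/\delta)^N$ consist of the functions induced on $N$ by unary polynomials. It is generated by the constants and $\iota\colon n\mapsto n/\delta$. Let $\beta^*$ be the congruence of $\m B$ that
relates functions whose values are $\beta/\delta$-related at every $n\in N$. Define $\varphi\colon\m F\to\m B$ by sending $b$ to $\iota$, and $a,\bu,\bv$ to the constant functions given by
$c,\bu^\circ,\bv^\circ$. Then $\varphi(p)=\varphi(q)$, $\varphi(r)=\iota$ and $\varphi(s)=\iota\sigma$.

For each $n\in N$, the evaluation $(a,b,\bu,\bv)\mapsto(c,n,\bu^\circ,\bv^\circ)$ in $\m A$ maps $[\hb,\ha]$ into $[\beta,\theta]=0$. So $\varphi=\varphi\psi$ on $K$, by Lemma~\ref{K}. We show that
$(\beta^*,\rho)$ is rigid for $\rho=\Cg(\iota,\iota\sigma)$. Lemma~\ref{key} then gives $\iota=\iota\sigma$, as required.

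Suppose that $(x,y)$ and $(x,y')$ are $\Delta_{\beta^*,\rho}$-related and $y\neq y'$. At some $n$ the values of $y,y'$ are distinct and $\theta/\delta$-related. After applying (T1), we may assume that the two pairs are
joined by a chain of nontrivial links
\[
\{(g(\iota,\iota),g'(\iota,\iota)),\ (g(\iota\sigma,\iota),g'(\iota\sigma,\iota))\}.
\]
Here $g,g'$ are binary polynomials of $\m A$ with range in $U$, whose second variable accounts for the parameters from $\m B(\beta^*)$. Thus $g(-,n)$ and $g'(-,n)$ are $\beta$-twins for each $n\in N$.

Since the link is nontrivial, one of $g,g'$ depends on its first variable on $N\times N$ modulo $\delta$. By Claim~\ref{cl3} both do, and by (T3) neither depends on its second variable. So each link has the form
$\{(x_1,y_1),(x_1\sigma,y_1\sigma)\}$, where $x_1$ has kernel $\delta|_N$. It follows that $x$ has kernel $\delta|_N$, and that $(x,y')=(x\sigma^j,y\sigma^j)$ for some integer $j$. From $x=x\sigma^j$ we see that $\sigma^j$ is the
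identity on $N$ modulo $\delta$. Hence $y'=y$, a contradiction.
\cqed

Claims~\ref{cl1}, \ref{cl3} and~\ref{cl4} prove the lemma.
\end{proof}

\begin{thm}\label{lf}
In every locally finite variety, {\rm(C)}, {\rm(W)} and {\rm(A)} are equivalent, and {\rm(R)} is equivalent to {\rm(S)}.
\end{thm}

\begin{proof}
Let $\V$ be locally finite and satisfy (W) or (A). We prove that, throughout $\V$,
\begin{equation}\label{star}
[\beta,\alpha]=0\ \text{ and }\ \delta\le\alpha\cap\beta\quad\Longrightarrow\quad\C(\alpha,\beta;\delta).
\end{equation}
A failure involves finitely many elements, so it occurs in a finite $\m A\in\V$. Choose $\delta$ maximal for this failure. By \eqref{disjoint}, $\delta<\alpha\cap\beta$, so there is $\theta$ with
$\delta\prec\theta\le\alpha\cap\beta$. By maximality $\C(\alpha,\beta;\theta)$ holds. Hence some $\alpha,\beta$-matrix has its top row in $\delta$ and its bottom row in $\theta-\delta$.

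Let $\varphi\colon\m F\to\m A/\delta$ describe this matrix modulo $\delta$. Then $\varphi(p)=\varphi(q)$, and $(\varphi(r),\varphi(s))$ generates $\theta/\delta$. Lemma~\ref{K} and $[\beta,\alpha]=0$ show that
$\varphi=\varphi\psi$ on $K$. By Lemma~\ref{finite}, $(\beta/\delta,\theta/\delta)$ is rigid. Lemma~\ref{key} now gives $\varphi(r)=\varphi(s)$, a contradiction.

The case $\delta=0$ of \eqref{star} gives (C). To obtain (W), factor by the congruence $z$ in its statement, and apply (C) followed by \eqref{star}. Since (C) implies (A), the three properties are equivalent. Finally, (R) implies
(W) by Theorem~\ref{R}, hence (C), hence (S) by Theorem~\ref{S}.
\end{proof}

Our last theorem removes the restriction to idempotent Maltsev conditions from a consequence of Kearnes's theorem. The proof starts from the link between Taylor terms and strongly abelian congruences developed in
\cite[Chapter~3]{KK}.

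\begin{thm}\label{maltsev}
Every variety without a Taylor term is interpretable in a variety that has none of the ten properties. Consequently, for any Maltsev condition $\Sigma$:
\begin{enumerate}
\item $\Sigma$ implies {\rm(S)}, or {\rm(R)}, if and only if it implies congruence modularity.
\item $\Sigma$ implies {\rm(C)}, or {\rm(W)}, or {\rm(A)}, if and only if it implies the existence of a difference term.
\end{enumerate}
\end{thm}

\begin{proof}
Maltsev conditions are preserved by interpretations. So Items (1) and (2) follow from the first assertion and Kearnes's theorem.

Let $\V$ have no Taylor term. By \cite[Corollaries 5.2 and 5.3]{T}, there is a homomorphism from the clone of idempotent $\V$-terms to the clone of projections on a two-element set. It selects one variable from each idempotent term,
compatibly with composition.

Let $\m Z=(Z,*)$ be any semigroup, and let $\m H$ be the free $\V$-algebra on the set $Z$. Let $\sigma$ be the congruence of $\m H$ generated by $Z\times Z$, and let $I$ be its class containing $Z$. The elements of $I$ are the idempotent
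terms, so selection defines a retraction $\lambda\colon I\to Z$. If a unary polynomial $f$ of $\m H$ maps $I$ into $I$, then on $I$ the map $\lambda f$ is constant or equals $\lambda$.

\begin{clm}\label{unary}
If a polynomial $h$ of $\m H$ maps a product $C_1\times\dots\times C_n$ of $\sigma$-classes into $I$, then $\lambda h$ depends on at most one variable on this product.
\end{clm}

\cproof
Treating constants as further variables, we may assume that $h$ is a term. Each $C_i$ consists of the terms that become a certain unary term $c_i$ when all variables are identified. The term $h(c_1(y_1),\dots,c_n(y_n))$ is idempotent. Let $y_j$
be its selected variable.

Given $e_i\in C_i$, write these terms in disjoint lists of variables. The variable selected from $h(e_1,\dots,e_n)$ lies in the $j$-th list, as we see by identifying the variables within each list. It is unchanged if we do this only for the other
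lists. So it depends only on $e_j$.
\cqed

Expand $\m H$ to $\m H^*$ by putting $x*y=\lambda(x)*\lambda(y)$ for $x,y\in I$, and giving $x*y$ a fixed value in $Z$ otherwise. For $\alpha\in\Con(\m Z)$, let $\alpha^+$ consist of the pairs $(x,y)\in\sigma$ such that
$\lambda f(x)\mathrel\alpha\lambda f(y)$ for every unary polynomial $f$ of $\m H$ with $f(x)\in I$. This is a congruence of $\m H$ whose restriction to $I$ is $\lambda^{-1}(\alpha)$. It follows that $\alpha^+$ is a congruence of $\m H^*$, as is
$\sigma$.

Suppose that a polynomial $h$ of $\m H^*$ maps a product of $\sigma$-classes into $I$. We show that on this product
\[
\lambda h(x_1,\dots,x_n)=g(\lambda f_1(x_{i_1}),\dots,\lambda f_k(x_{i_k}))
\]
for some polynomial $g$ of $\m Z$ and unary polynomials $f_j$ of $\m H$ taking values in $I$ on the relevant classes. Write $h=h_0(\bx,h_1,\dots,h_m)$, where $h_0$ is a polynomial of $\m H$ and $h_j=h_j'*h_j''$ for $j\geq 1$. By
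Claim~\ref{unary}, $\lambda h$ is constant, or has the form $\lambda f(x_i)$, or equals some $h_j$. Each $h_j$ is constant or equals $\lambda h_j'*\lambda h_j''$. So the assertion follows by induction.

Thus $\lambda$ maps every $\alpha^+,\beta^+$-matrix with entries in $I$ to an $\alpha,\beta$-matrix of $\m Z$. All four entries of any $\alpha^+,\beta^+$-matrix are $\sigma$-related, so the definition of $\delta^+$ shows that
\[
\C(\alpha,\beta;\delta)\text{ in }\m Z\quad\Longrightarrow\quad\C(\alpha^+,\beta^+;\delta^+)\text{ in }\m H^*.
\]
On the other hand, every matrix of $\m Z$ is a matrix of $\m H^*$. The map $\alpha\mapsto\alpha^+$ preserves order, and $\alpha^+|_Z=\alpha$. Hence a failure of (W) in $\m Z$ yields one in $\m H^*$. Likewise, a failure of (A1) of the form
$[\alpha,\beta_1]=[\alpha,\beta_2]=0<[\alpha,\beta_1+\beta_2]$ in $\m Z$ yields one in $\m H^*/0^+$.

Semigroups with these two failures exist by \cite[Section~2]{K}. The two resulting algebras $\m H^*$ generate a variety in which $\V$ is interpretable and in which both (W) and (A) fail. Each of the ten properties implies (W) or (A), so all ten fail
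there.
\end{proof}

\section{Outro}

\subsection{Lipparini's problems}
We work throughout at the level of varieties, as is done in \cite{K}.

Problem 1.7(c) of \cite{L} asks whether right distributivity of the commutator always implies left distributivity. Theorem~\ref{ex2} shows that it does not. By Theorem~\ref{lf} it does for locally finite varieties, one of the classes singled out in
Problem 1.7(e).

Problem 1.7(b) asks for a Maltsev condition that is strictly weaker than modularity and implies left distributivity. Kearnes showed that no idempotent Maltsev condition has this property. Theorem~\ref{maltsev} shows that no Maltsev condition has it. The
proof applies to any class of varieties that is preserved by interpretations, so it also covers weak Maltsev conditions.

Problem 1.7(a) asks for conditions equivalent to distributivity or commutativity. Theorems~\ref{R} and~\ref{S} give such conditions for right and left distributivity in arbitrary varieties.

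\subsection{What remains open}
The one implication that we have not settled is the following.

\medskip
\noindent{\bf Problem.} Does weak stability of the centralizer relation throughout a variety imply right semidistributivity of the commutator?
\medskip

By Kearnes's theorem and Theorem~\ref{lf}, a counterexample would have no Taylor term and would not be locally finite. The varieties of Theorems~\ref{ex1} and~\ref{ex2} have infinitely many basic operations, and we do not know whether there are such
examples of finite type.

\end{document}
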